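# Comparator-Uniform Linearization Is Complete: Oracle Thresholds for $k$-Submodular Maximization under Convex Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well value queries can maximize an objective when each of $n$ elements takes one of $k$ labels or none, and the label probabilities must lie in a convex region $P$. We characterize the best coefficient for $k$-submodular objectives, monotone or not, and for every other class defined by full-dimensional cone conditions on first and second differences.

Consider a random planted labeling and a random objective that is uncorrelated with each single planted label. Let $\gamma(P)$ be the infimum of the ratio between the optimum of the mean objective and the mean planted value. Every region has a comparator-uniform linearization with coefficient $\gamma(P)$, which gives $O(n^{7/2}\sqrt{T\log T})$ approximate regret from one value query per round. Any larger coefficient requires exponentially many queries on refinements of $P$. Hence the offline and online thresholds coincide on every family of regions closed under refinement.

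For every fixed $k$, this yields optimal coefficients without constraints, at every diagonal level, and under matroid or individual size constraints. The general algorithm is efficient in queries only. At every fixed positive diagonal level, it also has a polynomial-time version. For unconstrained $k=3,4$, the threshold is strictly above the best known coefficient $(\sqrt{17}-3)/2$, and for $k=3$ it is below $0.589$.

## 1 Introduction

A $k$-submodular function assigns values to partial labelings of a ground set [HK12, WZ16]. Such functions describe sensor placement with several sensor types and influence maximization with several topics [OY15]. Their algorithms and oracle lower bounds have been built separately for each constraint, and the two often do not meet.

Without constraints or monotonicity, the threshold is $1/2$ for $k=2$ and $k/(2k-1)$ for $k\ge5$ [ITY16, Agg26, Che26]. For $k=3,4$, the best known coefficient is $(\sqrt{17}-3)/2$ [Osh21, Agg26], against upper bounds $3/5$ and $4/7$. Under support constraints, Aggarwal [Agg26] gives coefficients that grow with the *diagonal level* $\zeta$, the largest selection probability available to all elements together. They come from a *comparator-uniform linearization*, an inequality of the form

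$$\alpha F(y)\le \mathbb E\,F(p)+\langle g_F(x),y-x\rangle\qquad\text{for all feasible }y. \tag{1}$$

Here $F$ is the multilinear extension, the action $p$ is chosen from the state $x$ without seeing the objective, and the field $g_F(x)$ does not depend on $y$. Such an inequality gives both offline and online guarantees. Later offline algorithms reach larger coefficients without supplying one [WWY26, C+26]. This leaves open what the best coefficient is, and whether (1) can attain it.

Our main result answers both questions for arbitrary convex constraints. Draw a labeling $O$ from a feasible product distribution, and let the objective $f_O$ depend on $O$. Require that $\mathbb E[f_O\mid O_e]=\mathbb E f_O$ for every element $e$, and put

$$\gamma(P)=\inf\ \frac{\max_{p\in P}\mathbb E\,F_O(p)}{\mathbb E\,f_O(O)}. \tag{2}$$

Then (1) holds on $P$ with $\alpha=\gamma(P)$ (Theorem 1). No subexponential number of queries gives a larger coefficient once the elements of $P$ are replicated (Theorem 3).

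Consequently, on any family of regions closed under replication, the infimum of $\gamma(P)$ is the exact threshold (Theorem 4). Every offline coefficient on such a family, however it was obtained, is also an online coefficient with one query per round. Table 1 lists consequences for $k$-submodular objectives.

**Table 1.** Coefficients for fixed $k$. In each row we attain the oracle threshold up to an arbitrary $\varepsilon>0$. The first two rows use polynomial time, and the others use polynomially many queries. The value $0.48$ is transferred from the offline algorithm of [WWY26].

| Problem | Prior coefficient | Prior upper bound | Threshold |
|---|---|---|---|
| Unconstrained, $k=3$ | $(\sqrt{17}-3)/2$ | $3/5$ | $>(\sqrt{17}-3)/2$ and $<0.589$ |
| Unconstrained, $k=4$ | $(\sqrt{17}-3)/2$ | $4/7$ | $>(\sqrt{17}-3)/2$ |
| Down-closed support, online, $k\ge3$ | $0.4541$ | $k/(2k-1)$ | $\ge0.48$ |
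| Individual sizes, monotone | $1/3$ [OY15] | $k/(2k-1)$ | $\ge1/2$ |

The inequality (1) is the convex dual of (2). Duality alone does not give an algorithm, because the field could be a signed combination of exponentially many values with very large coefficients. We show that this never happens. The class contains a function of size $O(n^2)$ that stays in the class under every perturbation of size one, and testing the dual solution on these perturbations bounds its total weight. For the lower bound, the condition on $O_e$ cancels the first-order effect of the planted labeling. Smoothing then removes the remaining effect from typical queries.

**Related work.** Upper-linearizability and its reduction to linear regret are due to Pedramfar and Aggarwal [PA24]. Explicit linearizations are given in [Agg26] for $k$-submodular functions and in [AL26, AD26] for DR-submodular functions. We show that this method, with randomized actions, loses nothing. Earlier offline-to-online reductions need linear objectives [KKL09] or offline algorithms of a particular greedy form [SG08, N+21].

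Our lower bound follows the hidden-partition method [NW78, FMV11, ITY16, Che26] and adapts the refinement and smoothing of Vondrák's symmetry-gap theorem [Von13]. We replace group symmetry by a first-order condition, for which a converse can be proved. Matching a generic algorithm with a generic lower bound is in the spirit of Raghavendra's theorem for constraint satisfaction [Rag08]. Our grouping of elements by their fractional blocks follows Raghavendra and Steurer [RS09]. Ene, Vondrák and Wu [EVW13] relate symmetry gaps to integrality gaps for partitioning problems.

**Contributions and organization.** Section 2 defines the classes, the regions and $\gamma$.

- Section 3 proves the optimal linearization and bounds its field.
- Section 4 gives the online learner, the matching lower bound and the polynomial-time version.
- Section 5 bounds the threshold for monotone objectives and for $k=3,4$.
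- Section 6 gives the integral guarantees.

Section 7 concludes. Appendices A–D contain the deferred proofs.

## 2 Problem Setup

### 2.1 The discrete maximization problem

Let $V$ have $n\ge1$ elements and let $D=\{0,1,\dots,k\}$, where $0$ means unselected. A labeling is a point $s\in D^V$. For $s_e=0$ and $i\in[k]$, write $\Delta_{e,i}f(s)=f(s+e\mapsto i)-f(s)$. The value oracle accepts every labeling, feasible or not.

**Definition 1 (Second-order class).** Let $K_1\subseteq\mathbb R^k$ and $K_2\subseteq\mathbb R^{k\times k}$ be closed convex cones with nonempty interior, with $K_2$ closed under transposition. The class $\mathcal C$ consists of all $f:D^V\to\mathbb R_+$ such that

$$(\Delta_{e,i}f(s))_i\in K_1\quad(s_e=0),\qquad(\Delta_{e,i}\Delta_{u,j}f(s))_{i,j}\in K_2\quad(e\ne u,\ s_e=s_u=0).$$

The main examples take $K_2$ to be the entrywise nonpositive matrices.

- The *pairwise-monotone* cone $K_1=\{v:v_i+v_j\ge0\text{ for }i\ne j\}$ gives the nonnegative $k$-submodular functions [WZ16, Theorem 7].
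- The cone $K_1=\mathbb R_+^k$ gives the monotone ones.
- Other choices give ordinary submodular functions and the $r$-wise monotone classes of [WZ16].

The class is fixed throughout, and constants may depend on it. Let $\Delta_k=\{z\in\mathbb R^k_+:|z|\le1\}$, where $|z|=\sum_iz_i$. Let $\mathbf e_i$ be the unit vectors, and put $\mathbf e_0=0$.

**Lemma 1 (Strict members).**

(a) There is a quadratic $q\ge0$ on $\Delta_k$ such that $\nabla q(z)+v\in K_1$ and $\nabla^2q+E\in K_2$ whenever $z\in\Delta_k$ and all entries of $v$ and $E$ lie in $[-1,1]$.

(b) There is a constant $\kappa\ge1$ and, for each $V$, a function $Q:D^V\to[0,\kappa n^2]$ such that $Q+h\in\mathcal C$ for every $h:D^V\to[-1,1]$.

### 2.2 The multilinear extension

For $x\in\Delta_k^V$, put $x_{e,0}=1-|x_e|$, so that each block $x_e$ is a distribution on $D$. We write $X\sim x$ for a labeling with independent labels of these laws. The multilinear extension is $F(x)=\mathbb E_{X\sim x}f(X)$. We identify a labeling $s$ with the point $(\mathbf e_{s_e})_e$.

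A *smooth member* of the class is a nonnegative $C^2$ function on a product of copies of $\Delta_k$ whose block gradients lie in $K_1$ and whose Hessian blocks, including the diagonal ones, lie in $K_2$. The extension $F$ is a smooth member: its diagonal Hessian blocks vanish, and its other derivatives are averages of differences of $f$. Smooth members are closed under nonnegative combinations. They are also closed under replacing each block by a constant plus a nonnegative combination of new blocks, within the domain.

In the $k$-submodular classes, a smooth member $\Phi$ has an antitone gradient and is concave along nonnegative and nonpositive directions. With nonnegativity, this gives

$$\Phi(z+\varepsilon v)\ge(1-\varepsilon)\Phi(z)\qquad(0\le\varepsilon\le1) \tag{3}$$

whenever $v\ge0$ or $v\le0$, and both $z$ and $z+v$ are in the domain.

### 2.3 Regions and planted objectives

A *region* is a nonempty compact convex set $P\subseteq\Delta_k^V$ in which rational points are dense. Rational polytopes and down-closed compact convex sets qualify. A region may depend on the labels and need not be down-closed. Following [Von13], its $m$th *refinement* is

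$$P^{(m)}=\Bigl\{y\in\Delta_k^{V\times[m]}:\Bigl(\tfrac1m\textstyle\sum_{j}y_{(e,j)}\Bigr)_{e\in V}\in P\Bigr\}.$$

The following families are closed under refinement.

- The family $\mathcal P_\zeta$ consists of the regions $\{y:(|y_e|)_e\in S\}$, where $S\subseteq[0,1]^V$ is compact, convex and down-closed and contains $\zeta\mathbf 1$. The family $\mathcal P_1$ is the unconstrained problem.
- *Matroid regions* have the same form, with $S$ a matroid independence polytope. A rank function $r$ refines to $A\mapsto\min_{U\subseteq V}\{m\,r(U)+|A\setminus(U\times[m])|\}$.
- *Individual size regions* are given by $\sum_ey_{e,i}\le B_i$ for $i\in[k]$, with integers $B_i\ge0$.

**Definition 2 (Blind family).** Let $x\in\Delta_k^V$, $I_x=\{(e,a)\in V\times D:x_{e,a}>0\}$ and $O\sim x$. Let $(f_o)$ be functions in $\mathcal C$, indexed by the possible values of $O$. Their mean is $\bar f=\mathbb Ef_O$, with extension $\bar F$. The family is *blind at $x$* if

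$$\mathbb E[f_O\mid O_e=a]=\bar f\qquad\text{for every }(e,a)\in I_x. \tag{4}$$

The infimum in (2) ranges over all $x\in P$ and all families blind at $x$ with $\mathbb Ef_O(O)>0$. Constant functions show that $\gamma(P)\le1$. For a family $\mathcal P$ of regions, put $\gamma(\mathcal P)=\inf_{P\in\mathcal P}\gamma(P)$.

**Example.** Take $k=1$ and $x=\frac12\mathbf 1$, and let $f_o$ be the cut function of the complete bipartite graph between $o$ and its complement. Complementing $o$ leaves $f_o$ unchanged, so the family is blind. Here $\bar f(S)=|S|(n-|S|)/2$ and $\mathbb Ef_O(O)=n(n-1)/4$. The ratio tends to $1/2$, the bound of [FMV11].

## 3 Comparator-Uniform Linearization

We regard functions on $D^V$ as vectors, with $\langle\lambda,f\rangle=\sum_s\lambda(s)f(s)$.

**Theorem 1 (Optimal linearization).** Let $x\in\Delta_k^V$ and $\alpha\ge0$, and let $A\subseteq\Delta_k^V$ be nonempty and compact. Suppose every family blind at $x$ satisfies $\max_{p\in A}\bar F(p)\ge\alpha\,\mathbb Ef_O(O)$.

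Then there are a finitely supported random action $p\in A$ and vectors $\lambda_{e,a}\in\mathbb R^{D^V}$ with the following two properties. For every $f\in\mathcal C$ and every $y\in\Delta_k^V$ with $I_y\subseteq I_x$,

$$\boxed{\alpha F(y)\le\mathbb E\,F(p)+\sum_{(e,a)\in I_x}(y_{e,a}-x_{e,a})\langle\lambda_{e,a},f\rangle.} \tag{5}$$

For every element $e$,

$$\sum_ax_{e,a}\|\lambda_{e,a}\|_1\le\kappa n^2. \tag{6}$$

In particular, this holds with $A=P$ and $\alpha=\gamma(P)$ at every $x\in P$.

*Proof.* Give families of real functions the inner product $\mathbb E\langle\Lambda_O,f_O\rangle$. Let $C$ be the closed convex cone of families with every $f_o\in\mathcal C$, and let $L$ be the subspace defined by (4). The blind families form $C\cap L$.

*Step 1: the action.* Let $\mathcal N$ be the convex hull of the laws of $X\sim p$ for $p\in A$. It is compact. The blind families with $\sum_{o,s}f_o(s)=1$ also form a compact convex set. By the minimax theorem, one $\nu\in\mathcal N$ satisfies

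$$\langle\nu,\bar f\rangle\ge\alpha\,\mathbb Ef_O(O)\qquad\text{on }C\cap L.$$

Writing $\nu$ as a finite mixture defines a random action $p$ with $\mathbb EF(p)=\langle\nu,f\rangle$ for every $f$.

*Step 2: the field.* Let $\delta_o$ be the point mass at $o$. Step 1 says that the family $(\nu-\alpha\delta_o)_o$ lies in the dual cone $(C\cap L)^*$. By Lemma 1(b), the constant family $f_o=Q$ lies in $L$ and in the interior of $C$. Hence $(C\cap L)^*=C^*+L^\perp$ [Roc70, Corollary 16.4.2].

By (4), $L^\perp$ consists of the families $(\sum_e\mu_{e,o_e})_o$ with $\sum_ax_{e,a}\mu_{e,a}=0$ for each $e$. For suitable vectors $\mu_{e,a}$ of this kind, the vectors $\Lambda_o=\nu+\sum_e\mu_{e,o_e}$ therefore satisfy

$$\langle\Lambda_o,f\rangle\ge\alpha f(o)\qquad\text{for every }o\text{ and every }f\in\mathcal C. \tag{7}$$

Put $\lambda_{e,a}=\nu+\mu_{e,a}$. Then $\sum_a(y_{e,a}-x_{e,a})\lambda_{e,a}=\sum_ay_{e,a}\mu_{e,a}$. Averaging (7) over $o\sim y$ gives (5).

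*Step 3: the size of the field.* The function $Q-\operatorname{sgn}\Lambda_o$ belongs to $\mathcal C$. Applying (7) to it gives $\|\Lambda_o\|_1\le\langle\Lambda_o,Q\rangle$. The coordinates of $O$ are independent, so $\lambda_{e,a}=\mathbb E[\Lambda_O\mid O_e=a]$. Also $\mathbb E\Lambda_O=\nu$. Hence

$$\sum_ax_{e,a}\|\lambda_{e,a}\|_1\le\mathbb E\|\Lambda_O\|_1\le\langle\nu,Q\rangle\le\kappa n^2.\qquad∎$$

Step 3 applies to every solution of (7), so (6) need not be imposed when a solution is computed.

## 4 Fractional Optimization and Online Learning

### 4.1 Fractional optimization and online guarantees

Under (6), a field coordinate can be large only where the state coordinate is small. A logarithmic barrier is suited to this situation.

**Theorem 2 (One query per round).** Let $P$ be a known region and $T\ge2$. Let $f_1,\dots,f_T\in\mathcal C$ be fixed in advance, with values in $[0,1]$. There is a learner that commits to $p_t\in P$, then makes at most one value query to $f_t$, and achieves

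$$\gamma(P)\max_{y\in P}\sum_tF_t(y)-\mathbb E\sum_tF_t(p_t)\le2\kappa n^3\sqrt{n(k+1)T\log T}+n.$$

For a single objective with values in $[0,1]$, a uniformly chosen action $p$ satisfies $\mathbb EF(p)\ge\gamma(P)\max_PF-\varepsilon$ after $\widetilde O(n^7/\varepsilon^2)$ queries.

### 4.2 The matching lower bound

The hard instances come from a continuous form of blindness. Let $\Phi$ be a smooth member on $\Delta_k^{I_x}$. The block $z_{e,a}$ will describe the labels that a query gives to those copies of $e$ whose planted label is $a$. Define the diagonal embedding, the planted point and the diagonal function by

$$(\iota y)_{e,a}=y_e,\qquad\omega_{e,a}=\mathbf e_a,\qquad G(y)=\Phi(\iota y).$$

We call $\Phi$ *balanced with weights $x$* if

$$\nabla_{e,a}\Phi(\iota y)=x_{e,a}\nabla_eG(y)\qquad\text{for all }y\in\Delta_k^V\text{ and }(e,a)\in I_x. \tag{8}$$

When $\Phi(\omega)>0$, its *ratio* on a region $P\ni x$ is $\max_PG/\Phi(\omega)$.

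**Lemma 2 (Balanced functions).**

(a) If $(f_o)$ is blind at $x$, then $\Phi(z)=\mathbb E\,F_O((z_{e,O_e})_e)$ is balanced, with $G=\bar F$ and $\Phi(\omega)=\mathbb Ef_O(O)$.

(b) Let $\Phi$ be balanced with weights $x$, and let $x'\in\Delta_k^{V'}$. Let $\pi\in\mathbb R^{V\times V'}$ and $M_e\in\mathbb R^{D\times D}$ be row-stochastic, with $x_eM_e=x'_u$ whenever $\pi_{eu}>0$. Then

$$\Phi'(z)=\Phi\Bigl(\bigl(\textstyle\sum_{u,b}\pi_{eu}M_e(a,b)z_{u,b}\bigr)_{e,a}\Bigr)$$

is balanced with weights $x'$, and $G'(y)=G(\pi y)$.

(c) If some balanced function has ratio below $\beta$ on $P$, then so does one with rational weights.

**Theorem 3 (Oracle lower bound).** Suppose a balanced function with rational weights $x\in P$ has ratio below $\beta$. There is $c>0$ such that the following holds for all large $m$ with $mx$ integral. For every randomized algorithm that makes at most $e^{cm}$ value queries and returns $y\in P^{(m)}$, there are $f\in\mathcal C$ with values in $[0,1]$ and a labeling $o\in P^{(m)}$ such that

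$$\mathbb EF(y)\le\beta f(o)-c.$$

**Theorem 4 (Exact threshold).** Let $\mathcal C$ be a second-order class and $\mathcal P$ a family of regions closed under refinement.

(a) The coefficient $\gamma(\mathcal P)$ is attained on every $P\in\mathcal P$, online and offline, with the bounds of Theorem 2.

(b) Every larger coefficient requires $e^{\Omega(n)}$ queries for infinitely many $n$. This holds offline, against integral comparators, and with a small constant additive error allowed.

(c) $\gamma(\mathcal P)$ is the infimum of the ratios of balanced functions on regions in $\mathcal P$.

*Proof.* Part (a) is Theorem 2. If $\beta>\gamma(\mathcal P)$, Lemma 2(a) gives a balanced function of ratio below $\beta$. Lemma 2(c) and Theorem 3 then prove (b). This also shows that the infimum in (c) is at most $\gamma(\mathcal P)$. If it were smaller, Theorem 3 would apply with $\beta=\gamma(\mathcal P)$. That contradicts Theorem 2 on $P^{(m)}\in\mathcal P$, with $\varepsilon=c/2$ and $m$ large. ∎

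### 4.3 Running time

Theorem 2 solves an exponentially large convex program in each round. Rounding the state makes this program symmetric, and the symmetry reduces its size.

**Theorem 5 (Efficient implementation).** Fix $k\ge2$ and $\varepsilon>0$. Let $\mathcal C$ be the $k$-submodular class or its monotone subclass, and let $\mathcal P$ be some $\mathcal P_\zeta$ or the family of individual size regions. Suppose $P\in\mathcal P$ has membership and Euclidean projection oracles and contains the point $\sigma\mathbf 1\in\Delta_k^V$, for a given $\sigma>0$. Then a point $p\in P$ with

$$\mathbb EF(p)\ge(\gamma(\mathcal P)-\varepsilon)\max_PF$$

can be found in time $(n/\sigma)^{O_{k,\varepsilon}(\log^k(1/\sigma))}$.

On $\mathcal P_\zeta$ one can take $\sigma=\zeta/k$. The optimal coefficient is therefore reached in polynomial time at every fixed diagonal level $\zeta>0$.

## 5 Bounds on the Threshold

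By Theorem 4(c), an inequality valid for all balanced functions yields an algorithm, and a single balanced function yields a lower bound. We use both directions for the $k$-submodular classes.

A *$c$-rule* for a block $z\in\Delta_k$ consists of $p\in\Delta_k$ and $\varphi_0,\dots,\varphi_k\in\mathbb R_+^k$ such that

$$(\mathbf e_a-p)\cdot v\le\varphi_a\cdot v\quad(a\in D,\ v\in K_1),\qquad\sum_{a\in D}z_a\varphi_a=cp.$$

These are the unweighted block rules of [Agg26], and the next lemma is a continuous form of the chain argument used there.

**Lemma 3 (Chain bound).** Let $\Phi$ be balanced with weights $x$, and suppose $x_e$ has a $c$-rule $(p_e,\varphi_{e,\cdot})$ for each $e\in J\subseteq V$. Put $p_e=0$ for $e\notin J$. Obtain $z^*$ from $\omega$ by setting $z^*_{e,a}=p_e$ for $e\in J$. Then

$$\Phi(\omega)-\Phi(z^*)\le c\,(G(p)-G(0)).$$

*Proof.* The point $z(t)=(1-t)\omega+tz^*$ dominates $\iota(tp)$. The rule, the antitone gradient and (8) give

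$$-\frac d{dt}\Phi(z(t))\le\sum_{e\in J,\,a}\varphi_{e,a}\cdot\nabla_{e,a}\Phi(z(t))\le\sum_{e\in J,\,a}x_{e,a}\,\varphi_{e,a}\cdot\nabla_eG(tp)=c\,\frac d{dt}G(tp).$$

Integrate over $[0,1]$. ∎

For monotone objectives, $p=z$ and $\varphi_a=\mathbf e_a$ form a $1$-rule. Taking $J=V$ gives $\Phi(\omega)\le2G(x)$, as in the continuous analysis of [ZHW25]. Hence $\gamma(P)\ge1/2$ for the monotone class on every region.

**Theorem 6 (Three and four labels).** Let $\gamma_k=\gamma(\mathcal P_1)$ for the nonnegative $k$-submodular class. Then

$$\frac{\sqrt{17}-3}2<\gamma_3<0.589,\qquad\frac{\sqrt{17}-3}2<\gamma_4.$$

The rules of [Agg26] have slack except at blocks split equally between two labels. For those blocks, we show that near-equality in the chain bound forces a strictly concave marginal profile. A second path through the domain rules this profile out.

The monotone threshold for $k=3$ is $3/5$ [ITY16, Che26]. Non-monotonicity therefore has a cost for three labels, although it has none for $k\ge5$.

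## 6 Integral Guarantees

**Corollary 1 (Integral thresholds).** Fix $k\ge2$ and either the $k$-submodular class or its monotone subclass. Let $\mathcal P$ be the unconstrained, matroid or individual size family, and let $\mathrm{OPT}$ be the best value of a feasible labeling.

(a) For every fixed $\varepsilon>0$, polynomially many queries find a feasible labeling of expected value at least $(\gamma(\mathcal P)-\varepsilon)\mathrm{OPT}$. The coefficient $\gamma(\mathcal P)+\varepsilon$ requires exponentially many queries.

(b) Without constraints, the algorithm runs in polynomial time.

(c) Without constraints and under a matroid, Theorem 2 holds with integral actions.

(d) The matroid threshold equals $\gamma(\mathcal P_0)$.

By (a) and (d), the offline $0.48$-approximation of [WWY26] for matroids implies $\gamma(\mathcal P_0)\ge0.48$. Theorem 2 then gives the online entry of Table 1.

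## 7 Conclusion

For every second-order class and every refinement-closed family of convex regions, one number governs offline approximation, online regret and comparator-uniform linearization. It is determined by random objectives that are uncorrelated with each single planted label.

Several questions remain. We have no closed form for $\gamma_3$ or $\gamma_4$, and our compactness argument does not quantify their excess over $(\sqrt{17}-3)/2$. We do not know whether $\gamma_4=4/7$. Polynomial running time on arbitrary regions is open, as is the individual size problem when $k$ grows with $n$.

## Appendix A. Proofs for Section 2

**Proof of Lemma 1.** Averaging an interior point of $K_2$ with its transpose gives a symmetric interior point $B$. Scale it so that $B+E\in K_2$ whenever the entries of $E$ lie in $[-1,1]$. Next scale an interior point $b$ of $K_1$ so that $b+Bz+v\in K_1$ for all $z\in\Delta_k$ and $\|v\|_\infty\le1$. For a large constant $C$, the function $q(z)=C+b\cdot z+\frac12z^\top Bz$ proves (a).

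For (b), put $\bar s=\frac1n\sum_e\mathbf e_{s_e}$ and

$$Q(s)=4n^2(C+b\cdot\bar s)+2\sum_{e\ne u}\mathbf e_{s_e}^\top B\,\mathbf e_{s_u},$$

where the sum is over ordered pairs. The marginal vectors of $Q$ are $4n(b+B\bar s)$, and its second differences equal $4B$. For large $C$ we have $1\le Q=O(n^2)$. Adding $h$ changes values by at most $1$, marginals by at most $2$, and second differences by at most $4$. ∎

## Appendix B. Proofs for Section 4

### B.1 Proof of Theorem 2 (one query per round)

Let $I\subseteq V\times D$ contain the coordinates that are not identically zero on $P$. Put $d=n(k+1)$, $R=\kappa n^3$ and $\eta=R^{-1}\sqrt{d\log T/T}$. If $\eta R>1/2$, the claimed bound exceeds $T$ and is trivial. So assume $\eta R\le1/2$.

We use mirror ascent with the logarithmic barrier, as in [F+16]. Let $\psi(x)=-\sum_{j\in I}\log x_j$, with Bregman divergence

$$\mathsf B(y,x)=\sum_{j\in I}\Bigl(\frac{y_j}{x_j}-1-\log\frac{y_j}{x_j}\Bigr).$$

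Start at the minimizer $x_1$ of $\psi$ on $P$. In round $t$, do the following.

1. Apply Theorem 1 at $x_t$ with $A=P$ and $\alpha=\gamma(P)$, and play its random action.
2. Choose a pair $(j,s)\in I\times D^V$ with probability $x_{t,j}|\lambda_j(s)|/R$. These probabilities sum to at most one by (6).
3. If a pair is chosen, query $f_t(s)$ and let $\hat g_t$ be zero except for $\hat g_{t,j}=R\,\operatorname{sgn}(\lambda_j(s))f_t(s)/x_{t,j}$. Otherwise let $\hat g_t=0$.
4. Let $x_{t+1}$ maximize $\eta\langle\hat g_t,x\rangle-\mathsf B(x,x_t)$ over $P$.

The barrier keeps $I_{x_t}=I$. The conditional mean of $\hat g_{t,j}$ is $\langle\lambda_j,f_t\rangle$.

Let $y'\in P$ be positive on $I$. The optimality condition in step 4 and the three-point identity give

$$\eta\langle\hat g_t,y'-x_t\rangle\le\mathsf B(y',x_t)-\mathsf B(y',x_{t+1})+\bigl[\eta\langle\hat g_t,x_{t+1}-x_t\rangle-\mathsf B(x_{t+1},x_t)\bigr].$$

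Put $b_j=\eta x_{t,j}\hat g_{t,j}$. At most one $b_j$ is nonzero, and $|b_j|\le\eta R\le1/2$. The bracket is at most

$$\sum_j\sup_{r>0}\bigl[(b_j-1)(r-1)+\log r\bigr]=\sum_j\bigl[-b_j-\log(1-b_j)\bigr]\le\sum_jb_j^2\le\eta^2R^2.$$

Given $y\in P$, take $y'=(1-1/T)y+x_1/T$. Optimality of $x_1$ gives $\mathsf B(y',x_1)\le\psi(y')-\psi(x_1)\le d\log T$. Summing over the rounds,

$$\sum_t\langle\hat g_t,y'-x_t\rangle\le\frac{d\log T}\eta+\eta R^2T=2R\sqrt{dT\log T}.$$

Samples from $y$ and $y'$ can be coupled to differ with probability at most $n/T$, so $F_t(y')\ge F_t(y)-n/T$. Sum (5) with comparator $y'$ and take expectations. The offline statement follows by repeating one objective. ∎

### B.2 Proof of Lemma 2 (balanced functions)

All the functions constructed are smooth members by Section 2.2.

(a) By (4), $\nabla_{e,a}\Phi(\iota y)=x_{e,a}\,\mathbb E[\nabla_eF_O(y)\mid O_e=a]=x_{e,a}\nabla_e\bar F(y)$. The values at $\iota y$ and $\omega$ are immediate.

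(b) The substitution uses only blocks in $I_{x'}$, and it maps $\iota y$ to $\iota\pi y$. Hence

$$\nabla_{u,b}\Phi'(\iota y)=\sum_{e,a}\pi_{eu}M_e(a,b)\,x_{e,a}\nabla_eG(\pi y)=x'_{u,b}\sum_e\pi_{eu}\nabla_eG(\pi y)=x'_{u,b}\nabla_uG'(y).$$

(c) Given $\varepsilon>0$, choose a rational $x'\in P$ so close to $x$ that $x'_{e,a}\ge(1-\varepsilon)x_{e,a}$ for all $e$ and all $a\in D$. Apply (b) with $\pi$ the identity and

$$M_e(a,b)=(1-\varepsilon)[a=b]+x'_{e,b}-(1-\varepsilon)x_{e,b}.$$

Then $G'=G$, and $\Phi'(\omega)\to\Phi(\omega)$ as $\varepsilon\to0$. ∎

### B.3 Proof of Theorem 3 (oracle lower bound)

Constants in this proof depend on $\Phi$ and $x$, but not on the small parameter $\eta$ or on $m$.

*Step 1: smoothing.* Put

$$\bar z_e=\sum_ax_{e,a}z_{e,a},\qquad r(z)=\|z-\iota\bar z\|_2,\qquad\Xi(z)=\Phi(z)-G(\bar z).$$

By (8), both $\Xi$ and $\nabla\Xi$ vanish at $\iota\bar z$. Hence $\Xi=O(r^2)$ and $\nabla\Xi=O(r)$.

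Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Let $\theta(z)=\chi(\eta\log r(z))$, with $\theta=0$ when $r=0$. Then $\theta=0$ for $r\le e^{-2/\eta}$, and $\theta=1$ for $r\ge e^{-1/\eta}$. Since $\nabla r=O(1)$ and $\nabla^2r=O(1/r)$, we have $\nabla\theta=O(\eta/r)$ and $\nabla^2\theta=O(\eta/r^2)$. Define

$$\Psi(z)=(1-\theta(z))\,G(\bar z)+\theta(z)\,\Phi(z)+C_1\eta\,q\Bigl(\tfrac1n\textstyle\sum_e\bar z_e\Bigr).$$

Both $G(\bar z)$ and $\Phi(z)$ are smooth members. The gradient and Hessian of the first two terms are convex combinations of theirs, plus the errors

$$\Xi\,\nabla\theta\qquad\text{and}\qquad\nabla\theta\,\nabla\Xi^\top+\nabla\Xi\,\nabla\theta^\top+\Xi\,\nabla^2\theta.$$

These errors are $O(\eta)$. The last term of $\Psi$ has block gradients $C_1\eta\,x_{e,a}\nabla q/n$ and Hessian blocks $C_1\eta\,x_{e,a}x_{u,b}\nabla^2q/n^2$. By Lemma 1(a), a large constant $C_1$ makes every block gradient and Hessian block of $\Psi$ stay in its cone under entrywise perturbations of size $\eta$. Also $\Psi\ge0$ and $\Psi=\Phi+O(\eta)$.

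*Step 2: the instances.* Choose a labeling $o$ of $V\times[m]$ uniformly among those that give label $a$ to exactly $mx_{e,a}$ copies of each $e$. Then $o\in P^{(m)}$. For a labeling $s$, let $z^o(s)_{e,a}\in\Delta_k$ be the empirical distribution of $s$ on the copies of $e$ that $o$ labels $a$. Put $f^o(s)=\Psi(z^o(s))$, so that $f^o(o)=\Psi(\omega)$.

Labeling one copy moves one block by $1/(mx_{e,a})$. Up to positive factors, the marginal vectors and second-difference matrices of $f^o$ therefore equal block gradients and Hessian blocks of $\Psi$, with errors that tend to zero uniformly as $m\to\infty$. By Step 1, $f^o\in\mathcal C$ for large $m$.

*Step 3: indistinguishability.* The weighted average $\bar s=\overline{z^o(s)}$ records the empirical distribution of $s$ on all copies of each element, so it does not depend on $o$. Put

$$f^*(s)=G(\bar s)+C_1\eta\,q\Bigl(\tfrac1n\textstyle\sum_e\bar s_e\Bigr).$$

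Fix $s$. By Hoeffding's inequality for sampling without replacement [Hoe63], $r(z^o(s))\le e^{-2/\eta}$ except with probability $O(e^{-2c_\eta m})$, where $c_\eta>0$. In that event $f^o(s)=f^*(s)$.

Fix the random bits of an algorithm making at most $e^{c_\eta m}$ queries. Run it on $f^*$, and let $y$ be its output. By a union bound, it makes the same queries and returns the same $y$ on $f^o$ with probability $1-o(1)$. Applying the same estimate to a sample $X\sim y$ gives $\mathbb E_oF^o(y)\le F^*(y)+o(1)$.

The average $\bar X$ has its mean in $P$ and has variance $O(1/m)$. Hence $F^*(y)\le\max_PG+O(\eta)+o(1)$. Averaging over the random bits, some $o$ gives the algorithm expected value at most $\max_PG+O(\eta)+o(1)$, while $f^o(o)\ge\Phi(\omega)-O(\eta)$.

Since $\max_PG<\beta\Phi(\omega)$, a small fixed $\eta$ leaves a constant gap. Dividing all functions by $\max\Psi$ completes the proof. ∎

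### B.4 Proof of Theorem 5 (efficient implementation)

Assume $\varepsilon\le1/2$ is rational, and write $\gamma=\gamma(\mathcal P)$. Let $P'=(1-\varepsilon)P+\varepsilon^2\sigma\mathbf 1\subseteq P$. Two applications of (3) show that the affine map from $P$ to $P'$ keeps a factor $(1-\varepsilon)^2$ of any extension.

For $w\in P'$, let $\lfloor w\rfloor$ round each coordinate $w_{e,i}$, $i\in[k]$, down to a power of $1-\varepsilon$. By (3), this keeps a further factor $1-\varepsilon$. The rounded blocks lie in a grid of $N=O_{k,\varepsilon}(\log^k(1/\sigma))$ points. All their coordinates, including that of label $0$, are at least $\varepsilon^2\sigma/2$.

*The comparison.* At a state $w\in P'$, put $x=\lfloor w\rfloor$. Say that two elements have the same *type* if their blocks in $x$ agree. Let $\pi$ average within types. Let $A$ be the set of points of $P$ that are constant on types and have all blocks in the grid, so $|A|\le N^N$.

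The region $\{y:\pi y\in P\}$ belongs to $\mathcal P$ and contains $x$. Take any family blind at $x$. Apply Lemma 2(a), then Lemma 2(b) with this $\pi$ and identity matrices $M_e$, and then Theorem 4(c). This gives a type-constant $p\in P$ with $\bar F(p)\ge\gamma\,\mathbb Ef_O(O)$. Mapping $p$ to $P'$ and rounding it gives a point of $A$. Thus Theorem 1 applies with $\alpha=(1-\varepsilon)^3\gamma$.

For $y\in P'$, use the comparator with coordinates $y_{e,i}x_{e,i}/w_{e,i}$ in (5). With (3), this gives

$$(1-\varepsilon)^4\gamma F(y)\le\mathbb EF(p)+\langle g,y-w\rangle,\qquad g_{e,i}=\frac{x_{e,i}}{w_{e,i}}\langle\lambda_{e,i}-\lambda_{e,0},f\rangle.$$

By (6), importance sampling estimates $g$ without bias by a vector of norm at most $\operatorname{poly}(n,1/\sigma)\max f$.

Let $\ell\ge0$ be the largest singleton gain. Then $\max f\le f(0)+n\ell\le(n/\sigma)\max_PF$, because $P$ contains a point of value $f(0)+\sigma\ell$. Run projected gradient ascent on $P'$ [Zin03] for $\operatorname{poly}(n,1/\sigma)$ rounds and return a uniformly chosen action. Its expected value is at least $((1-\varepsilon)^6\gamma-\varepsilon)\max_PF$.

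*Computing the comparison.* The class $\mathcal C$ is defined by finitely many inequalities $\langle h,f\rangle\ge0$. Each is specified by a labeling, at most two marked elements, and their labels. By Farkas' lemma, (7) is equivalent to the existence of $\theta_{o,h}\ge0$ with

$$\sum_{p\in A}\nu_p\prod_ep_{e,s_e}+\sum_e\mu_{e,o_e}(s)-\alpha[s=o]=\sum_h\theta_{o,h}\,h(s)\qquad\text{for all }o,s.$$

Here $(\nu_p)$ is a distribution on $A$, and $\sum_ax_{e,a}\mu_{e,a}(s)=0$ for all $e,s$. We maximize $\alpha$ subject to these constraints. Testing (7) on $f=1$ shows that the optimum is at most one.

This linear program is invariant under permutations within types, so it has an invariant optimal solution. An orbit of variables $\mu,\theta$ or of equations is determined by the data of at most two marked elements and by the table counting elements of each kind $(\text{type},o_e,s_e)$. There are $(n+1)^{O(k^2N)}$ such orbits.

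Each equation has $|A|+\operatorname{poly}(n)$ terms. The reduced program is obtained by taking one equation per orbit and replacing each variable by its orbit. Orbit sizes are products of multinomial coefficients, so the importance sampling can choose an orbit and then a uniform member of it. The total time is as stated, after rescaling $\varepsilon$. ∎

## Appendix C. Proof of Theorem 6

Throughout this appendix, $c_0=(\sqrt{17}-1)/4$ and $\rho=(\sqrt{17}-3)/2$. These satisfy

$$2c_0=1+\rho,\qquad c_0\rho=1-\rho,\qquad1/(1+c_0)=\rho.$$

A block is *critical* if it gives probability $1/2$ to each of two nonzero labels.

### C.1 Blocks away from the critical ones

We use [Agg26, Lemma 3, "Weighted level comparison"] with weight zero and target mass one. In that case it reads as follows. Let $k\ge3$, $c>0$ and $z\in\Delta_k$ with $z_1\ge\dots\ge z_k$. Put $q_i=z_i/(c+z_i)$ and $\delta=1-2q_1$. Then $z$ has a $c$-rule if $\sum_iq_i\le1$ and

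$$\Gamma:=c(1-q_1)-\sum_{j\ge2}z_j-(1-z_1)(-\delta)_+-z_1(2q_2+q_1-1)_++\sum_{j\ge2}z_j\min\{q_j,\delta_+\}\ge0.$$

**Lemma C.1.** Let $k\in\{3,4\}$ and $\varepsilon>0$. There is $c_1\in(0,c_0)$ such that every block at total variation distance at least $\varepsilon$ from all critical blocks has a $c_1$-rule.

*Proof.* By continuity and compactness, it suffices to show that both conditions are strict at $c=c_0$ for non-critical $z$. The case analysis tracks equality in that of [Agg26]. Concavity gives $\sum_iq_i\le4/(4c+1)=4/\sqrt{17}<1$. Write $a=z_1$ and $b=z_2$.

If $a\ge c$, then $q_1<0.562$, while $1-a$ and $q_2$ are below $0.22$. Hence $\Gamma\ge0.78\cdot0.438-0.22\cdot1.124-0.002>0$.

Now let $a<c$, so that $\delta>0$. If $q_2\le\delta$, then $2q_2+q_1\le1$ and $\Gamma=c(1-\sum_iq_i)>0$.

It remains to treat $q_2>\delta$. Then $1/3<q_1<1/2$, $a>c/2$ and $b>c(c-a)/(2a)$. Moreover $\Gamma\ge\min\{\Gamma_0,\Gamma_1\}$, where

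$$\Gamma_0=c(1-q_1)-1+a+b\delta,\qquad\Gamma_1=\Gamma_0-a(2q_2+q_1-1).$$

Using $(c-a)^2/a\ge\frac43(c-a)-\frac49a$, we get

$$(c+a)\Gamma_0=a^2-(1-c)(c+a)+b(c-a)\ge a^2-\Bigl(1-\frac c9\Bigr)a+\frac53c^2-c\ge a^2-0.92a+0.23>0.$$

For $b\le a$ we have $\partial_b\Gamma_1\le1-4q_1+2q_1^2<0$. So $\Gamma_1$ is smallest exactly at $b=\min\{a,1-a\}$.

- If $a\ge1/2$, this smallest value is $c-2\xi(2c+1)/(c^2+c+\xi)$, where $\xi=a(1-a)$. It decreases strictly in $\xi$ and vanishes at $\xi=1/4$.
- If $a\le1/2$, it is $c-1+2a-4a^2/(c+a)$. This is concave in $a$, equals $4c/3-1>0$ at $a=c/2$, and vanishes at $a=1/2$.

Thus $\Gamma>0$ unless $a=b=1/2$. ∎

### C.2 Critical blocks

**Lemma C.2.** There is $c_*\in(0,c_0)$ with the following property. Let $H(u,v,w)$ be a $C^2$ function on $\Delta_3$ with $H(0)=0$, entrywise nonpositive Hessian and pairwise-monotone gradient. Suppose $H_u=H_v$ whenever $u=v$. Then

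$$H(1,0,0)\le(1+c_*)\max_{2v+w\le1}H(v,v,w).$$

*Proof.* Write $c=c_0$. If the claim fails, scaling gives a sequence of such functions with $H(v,v,w)\le1$ and $H(1,0,0)\ge1+c-o(1)$. We omit the index of the sequence.

On the triangle $v,w\ge0$, $2v+w\le1$, define

$$G(v,w)=H(v,v,w),\qquad U(v,w)=H(1-v-w,v,w),\qquad\Psi=U+cG.$$

Let $(Y,Y,W)$ and $(a_1,a_2,a_3)$ be the gradients of $H$ at the points defining $G$ and $U$. The second is coordinatewise at most the first. Also

$$G_v=2Y,\qquad G_w=W,\qquad U_v=a_2-a_1,\qquad U_w=a_3-a_1.$$

*Step 1: near-equality along a ray.* Direct substitution gives

$$\Psi_v+\rho\Psi_w=(1+\rho)(Y-a_1)+(1-\rho)(W-a_3)+(a_2+a_3),$$

a sum of nonnegative terms. On the edge $2v+w=1$ we have $U=G\le1$. Hence $\Psi\le1+c$ on the whole triangle, while $\Psi(0,0)\ge1+c-o(1)$.

A single argument $t$ will denote evaluation at $(t,\rho t)$, for $0\le t\le t_0:=1/(2+\rho)$. Uniformly on this ray,

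$$\Psi(t)=1+c-o(1),\qquad\text{and}\qquad\int_0^{t_0}\bigl[(Y-a_1)+(W-a_3)\bigr]=o(1). \tag{9}$$

The functions $Y(t)$ and $W(t)$ are nonincreasing. They satisfy $Y\ge0$, $W\ge-Y$ and $0\le t(2Y+\rho W)\le G(t)\le1$. So they are uniformly bounded on compact subintervals of $(0,t_0)$. By Helly's theorem, we pass to a subsequence on which $Y,W,G$ converge pointwise on $(0,t_0)$ to $\hat Y,\hat W,\hat G$.

*Step 2: $\hat W=\rho\hat Y$ almost everywhere.* By (9), moving away from the ray increases $\Psi$ by at most $o(1)$. Fix $t\in(0,t_0)$ and a small $\delta>0$.

First move from $(t,\rho t)$ by $\delta(1,0)$. Along this segment, $U_v\ge-a_1-a_3\ge-Y(t)-W(t)$ and $G_v\ge2Y(t+\delta)$. Hence

$$2c\,\hat Y(t+\delta)\le\hat Y(t)+\hat W(t).$$

Next move from $(t,\rho t)$ by $\delta(1,1)$. Along this segment, $U_v+U_w\ge-2a_1\ge-2Y(t)$ and $G_v+G_w\ge(2Y+W)(t+\delta/\rho)$. Hence

$$c\,(2\hat Y+\hat W)(t+\delta/\rho)\le2\hat Y(t).$$

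Let $\delta\to0$ at a common continuity point. The two inequalities become $\hat W\ge\rho\hat Y$ and $\hat W\le\rho\hat Y$.

*Step 3: $\hat Y$ is strictly concave.* Put $r(t)=1-(2+\rho)t$. Concavity in $u$ gives $G+ra_1\le U\le G+rY$ on the ray. By (9),

$$r\hat Y=(1+c)(1-\hat G) \tag{10}$$

almost everywhere. The function $\hat G$ is locally Lipschitz, with derivative $(2+\rho^2)\hat Y$. Since $\hat Y$ is monotone, (10) holds throughout $(0,t_0)$. In particular, $U=G+rY+o(1)$ at each point of the open ray.

Using $(1+c)(2+\rho^2)=3+2\rho$, we solve (10) and obtain

$$\hat Y=Kr^{(1+\rho)/(2+\rho)}\qquad\text{for some }K\ge0.$$

To see that $K>0$, note that $H$ is concave along $(1,0,0)$ and nondecreasing along $(0,1,1)$. For $0<t<1/3$,

$$(1-2t)H(1,0,0)\le H(1-2t,0,0)\le U(t,t)\le G(t,t)+(1-3t)Y(t,t)\le1+Y(t).$$

Thus $\hat Y(t)\ge(1-2t)(1+c)-1>0$ for small $t$.

*Step 4: an upper bound above the ray.* Fix $0<v<s<t_0$. We claim

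$$G(v,\rho s)\le G(v)+\rho\int_v^sW+o(1). \tag{11}$$

For $t\in[v,s]$, let $E(t)=G(t,\rho s)-G(t)-\rho\int_t^sW$. Then $E(s)=0$ and $E'(t)=2(Y(t,\rho s)-Y(t))$. Put $d=r(s)>0$.

For $\xi\in[t,s]$, the point $(t+d,t,\rho\xi)$ lies below $(\xi+r(\xi),\xi,\rho\xi)$, where the gradient is $a(\xi)$. Starting from $(t,t,\rho t)$, first increase $u$ and then increase $w$. This gives the left inequality below, and concavity in $u$ gives the right one:

$$G(t)+d\,a_1(t)+\rho\int_t^sa_3\le H(t+d,t,\rho s)\le G(t,\rho s)+d\,Y(t,\rho s).$$

Therefore

$$E(t)+\frac d2E'(t)\ge-d\,(Y-a_1)(t)-\rho\int_t^s(W-a_3).$$

Multiply by $e^{2t/d}$ and integrate over $[v,s]$. By (9), $E(v)\le o(1)$, which is (11).

*Step 5: the contradiction.* Fix $0<t<s<t_0$, and put $\delta=\rho(s-t)$ and $v=t+\delta$. Then $(v,\rho s)=(t,\rho t)+\delta(1,1)$ and $\rho(s-v)=(1-\rho)\delta$.

The segment between these two points lies above the ray. At its point with first coordinate $\xi$, we therefore have $U_v+U_w\ge-2a_1\ge-2Y(\xi)$. With (9), this gives

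$$U(v,\rho s)\ge U(t)-2\int_t^vY=U(v)+\int_t^v\bigl[c(2Y+\rho W)-2Y\bigr]-o(1).$$

In the other direction, concavity in $u$, Step 3 and (11) give

$$U(v,\rho s)\le G(v,\rho s)+\bigl(r(v)-(1-\rho)\delta\bigr)Y(v)\le U(v)+\rho\int_v^sW-(1-\rho)\delta\,Y(v)+o(1).$$

Combine the two bounds, pass to the limit, and use $\hat W=\rho\hat Y$:

$$(1-\rho)\delta\,\hat Y(v)\le(1-\rho)^2\int_t^v\hat Y+\rho^2\int_v^s\hat Y.$$

The measure on the right has total mass $(1-\rho)\delta$. Its first moment about $v$ is $\frac12[\rho^2(s-v)^2-(1-\rho)^2\delta^2]=0$. This contradicts Jensen's inequality for the strictly concave function $\hat Y$. ∎

### C.3 The lower bounds on $\gamma_3$ and $\gamma_4$

Let $k\in\{3,4\}$. Choose $\theta\in(0,1/k)$ and then $\varepsilon>0$ so small that

$$1+c_2:=\frac{1+c_*+2\varepsilon/\theta}{1-k\theta}<1+c_0.$$

Take $c_1$ from Lemma C.1. Let $\Phi$ be balanced with weights $x$, and let $\bar G$ be the maximum of $G$ on $\Delta_k^V$. Let $J$ contain the elements whose blocks are at distance at least $\varepsilon$ from every critical block. Apply Lemma 3 and put $b=G(p)\in[0,\bar G]$. Then

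$$\Phi(\omega)\le c_1b+\Phi(z^*). \tag{12}$$

Fix the blocks of each $e\in J$ at $p_e$ and subtract $b$. This gives a function $\Phi_1$ of the remaining blocks, with $\Phi_1(0)=0$, $\Phi_1(\omega)=\Phi(z^*)-b$ and diagonal function $G_1\le R:=\bar G-b$. It satisfies (8) and the derivative conditions. It may be negative, but nonnegativity is not used below.

Put $\Phi_2(z)=\Phi_1(\theta\mathbf 1+(1-k\theta)z)$, which also satisfies (8) and the derivative conditions. Pairwise-monotone vectors have nonnegative coordinate sums. Together with concavity from the origin, this gives

$$\Phi_2(0)\ge0,\qquad\Phi_2(\omega)\ge(1-k\theta)\Phi_1(\omega).$$

Let $L_e=\max_i\partial_{e,i}G_1(\theta\mathbf 1)$. Since $k\ge3$, the other coordinates of this block gradient have a nonnegative sum. Hence

$$\sum_eL_e\le\sum_{e,i}\partial_{e,i}G_1(\theta\mathbf 1)\le G_1(\theta\mathbf 1)/\theta\le R/\theta.$$

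The antitone gradient and (8) bound each coordinate of $\nabla_{e,a}\Phi_2$ above by $x_{e,a}L_e$. Pairwise monotonicity then bounds it below by $-x_{e,a}L_e$.

For each remaining $e$, let $M_e$ be the transition matrix of an optimal coupling from $x_e$ to a nearest critical block. Lemma 2(b) turns $\Phi_2$ into a function $\Phi_3$ with critical weights and the same diagonal function. The gradient bound gives

$$|\Phi_3(\omega)-\Phi_2(\omega)|\le2\sum_{e,a}x_{e,a}L_e\,(1-M_e(a,a))\le2\varepsilon R/\theta.$$

For each remaining $e$, let $i,j$ be its two critical labels and let $l$ be a third nonzero label. Substitute

$$z_{e,i}=u\mathbf e_i+v\mathbf e_j+w\mathbf e_l,\qquad z_{e,j}=v\mathbf e_i+u\mathbf e_j+w\mathbf e_l$$

into $\Phi_3-\Phi_3(0)$. The resulting function $H(u,v,w)$ has nonpositive Hessian and pairwise-monotone gradient, and (8) gives $H_u=H_v$ when $u=v$. Since $\Phi_3(0)\ge0$, Lemma C.2 yields $\Phi_3(\omega)\le(1+c_*)R$. Therefore $\Phi_1(\omega)\le(1+c_2)R$, and (12) gives

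$$\Phi(\omega)\le(1+c_1)b+(1+c_2)(\bar G-b)\le(1+\max\{c_1,c_2\})\,\bar G.$$

By Theorem 4(c), $\gamma_k\ge1/(1+\max\{c_1,c_2\})>\rho$. ∎

### C.4 The upper bound on $\gamma_3$

Like the monotone kernel of [Che26], our function is affine in the fraction of correct labels wherever that fraction exceeds its symmetric value. A third label pays for negative marginals. Put

$$Y(s)=\tfrac13(4s-s^2),\qquad W(w)=\tfrac49(1-4w+w^2)_+.$$

For $(u,v,w)\in\Delta_3$ with $u\ge v$, put $s=1-2v$ and

$$H(u,v,w)=\int_s^1Y+(u-v)Y(s)+\int_0^wW.$$

Extend $H$ symmetrically in $u$ and $v$. Then $H\ge0$ and $H(1,0,0)=1$. For $u\ge v$,

$$H_u=Y(s),\qquad H_v=Y(s)-2(u-v)Y'(s),\qquad H_w=W(w).$$

The first two agree at $u=v$, so $\nabla H$ is Lipschitz on $\Delta_3$. The second derivatives that do not vanish identically are $H_{uv}=-2Y'$, $H_{vv}=4(u-v)Y''$ and $H_{ww}=W'$. All three are nonpositive.

Clearly $H_u+H_w\ge0$. Since $u-v\le s-w$,

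$$H_u+H_v\ge2(Y-sY')=\tfrac23s^2,$$

$$H_v+H_w\ge Y-2(s-w)Y'+\tfrac49(1-4w+w^2)=\bigl(s-\tfrac23(1+w)\bigr)^2.$$

So the gradient is pairwise monotone.

When $u=v$ we have $w\le s$, and hence $H\le\frac59+\int_0^s(W-Y)$. The function $W-Y$ is decreasing. On $[0,0.15]$ it equals $(4-28s+7s^2)/9\le(4-26.95s)/9$, and it is negative at $0.15$. Therefore

$$\max H(v,v,w)\le\frac59+\frac8{9\cdot26.95}<0.5886.$$

To make $H$ smooth, replace it by $H_\tau(z)=\mathbb E\,H((1-3\tau)z+\tau\xi)$, where $\xi$ has independent coordinates with a common smooth density supported in $[0,1]$. This preserves the symmetry and all the sign conditions, and $H_\tau\to H$ uniformly as $\tau\to0$.

Take one element with weights $(\frac12,\frac12,0)$. Write $z,z'$ for its two blocks, and put

$$\Phi(z,z')=H_\tau\Bigl(\frac{z_1+z'_2}2,\ \frac{z_2+z'_1}2,\ \frac{z_3+z'_3}2\Bigr).$$

This is a smooth member. Its two block gradients agree when $z=z'$, so it is balanced. For small $\tau$ its ratio is below $0.589$, and Theorem 4(c) completes the proof. ∎

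## Appendix D. Proof of Corollary 1

The lower bounds follow from Theorem 4(b), whose planted solutions are labelings.

*No constraint.* Apply Theorem 5 with $\sigma=1/k$ and sample the labels independently. Independent sampling preserves $F$ in expectation and does not query the objective, so it also applies online.

*Matroids.* Every point $p$ of a matroid region can be rounded, without querying the objective, to a feasible labeling of expected value at least $F(p)$ [ZHW25; Agg26, Section 5]. This proves (c).

Offline, delete the loops and let $\ell$ be the largest singleton gain. Then $f\le f(0)+n\ell\le n\,\mathrm{OPT}$. Normalize $f$ by the middle quantity, apply Theorem 2 with accuracy $\varepsilon/n$, and round.

For (d), matroid regions belong to $\mathcal P_0$, so their threshold is at least $\gamma(\mathcal P_0)$. Conversely, let $\beta>\gamma(\mathcal P_0)$. Take a balanced function with rational weights $x$ and ratio below $\beta$ on some $P\in\mathcal P_0$. Its ratio is also below $\beta$ on the subregion $\{y:|y_e|\le|x_e|\text{ for all }e\}$. When $mx$ is integral, the $m$th refinement of this subregion is a partition matroid region. Theorems 2 and 3 show that the matroid threshold is at most $\beta$.

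*Individual sizes.* Call label $i$ *small* if $B_i\le B_0$, where $B_0$ depends only on $k$ and $\varepsilon$. Enumerate the $(n+1)^{O(kB_0)}$ feasible labelings that use only small labels. Run the following procedure for each one and return the best result. Consider the branch that agrees with an optimum on the small labels.

Condition $f$ on this partial labeling. On the remaining elements and the large labels, the conditioned function $f'$ is bounded by a number $U\le(n+1)\mathrm{OPT}$, computed from singleton values. Extend $f'$ to all labels by erasing the small labels and adding $U$ for each erased label. The marginals of large labels are at least $-U$, so the extension is $k$-submodular. It is monotone if $f$ is.

Set the small budgets to zero and apply Theorem 2. With polynomially many queries, it returns a feasible $p$ with $\mathbb EF'(p)\ge(\gamma(\mathcal P)-\varepsilon)\mathrm{OPT}$. Draw $X\sim(1-\varepsilon)p$. By (3), $\mathbb E[f'(X)\mid p]\ge(1-\varepsilon)F'(p)$. Discard $X$ if it violates a budget.

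Let $N_i$ count the occurrences of label $i$ in $X$. By Chebyshev's inequality, a violation has probability at most $k/(\varepsilon^2B_0)$. The labeling $X$ splits into at most $Z=1+\sum_{i\text{ large}}N_i/B_i$ feasible parts. Submodularity and nonnegativity give $f'(X)\le Z\cdot\mathrm{OPT}$, and $\mathbb EZ^2=O(k^2)$.

By the Cauchy–Schwarz inequality, discarding loses $O(k^{3/2}/(\varepsilon\sqrt{B_0}))\,\mathrm{OPT}$ in expectation. Taking $B_0=k^3/\varepsilon^4$ and rescaling $\varepsilon$ completes the proof. ∎
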